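\documentclass[10pt,a4paper]{scrartcl}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathbb{F}}
\newcommand\Fq{\mathbb{F}_{q^2}}
\newcommand\SU{\mathrm{SU}_2}
\newcommand\bL{\mathbf{L}}
\newcommand\bC{\mathbf{C}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\Stab{\mathrm{Stab}}
\renewcommand\phi{\varphi}
\renewcommand\labelenumi{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\title{The isomorphism theorem for unitary forms of Kac-Moody groups
over finite fields: a correction and a uniform proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isomorphism theorem of Gramlich and Mars for unitary forms of Kac-Moody
groups over finite fields is false as stated. It becomes true when the inner
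automorphism in it may depend on the node of the diagram, and it is true as
stated for twist-rigid diagrams, in particular for two-spherical ones. We give a
counterexample and a short proof of these assertions for all fields and all root data.
\end{abstract}

\section{Introduction}

Caprace and M\"uhlherr \cite{CM} determined the isomorphisms between infinite
split Kac-Moody groups over finite fields with at least four elements, and Caprace
\cite{Caprace} studied those between unitary forms of complex Kac-Moody groups.
Unitary forms over finite fields are the subject of the paper \cite{GM} by
Gramlich and Mars.

The main theorem of \cite{GM} consists of (i) and (ii) below, together with the
claim that $\nu_s$ can always be chosen independently of $s$. This last claim is
false, so the theorem cannot be proved as it stands. We prove all the rest, and we
prove the last claim under a hypothesis on the diagram. The terminology is
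explained in Section~\ref{basics}.

\medskip\noindent{\bf Main Result.} {\em Let $K$ and $K'$ be the unitary forms of
infinite split Kac-Moody groups over $\Fq$ and $\F_{r^2}$, for any prime powers $q$
and $r$, and let $\phi:K\to K'$ be an isomorphism.
\begin{enumerate}
\item We have $q=r$.
\item There are a bijection $\pi:S\to S'$, inner automorphisms $\nu_s$ of $K'$ and
diagonal-by-field automorphisms $\gamma_s$ of $\SU(\Fq)$ such that
\[ \nu_s\circ\phi\circ\phi_s=\phi'_{\pi(s)}\circ\gamma_s
   \quad\text{on $\SU(\Fq)$, for all $s\in S$.} \]
\item If $S$ is twist-rigid, for instance two-spherical, then (ii) can be achieved
with $\nu_s$ independent of $s$.
\end{enumerate}}

Some hypothesis is needed in (iii), although we do not claim that twist-rigidity is
the weakest possible. The following also refutes the strong rigidity corollary of
\cite{GM}.

\medskip\noindent{\bf Counterexample.} {\em Let $q$ be any prime power and let $G$
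be the simply connected Kac-Moody group over $\Fq$ of rank three whose Cartan
matrix has all off-diagonal entries $-2$. Its unitary form has an automorphism for
which (ii) cannot be achieved with $\nu_s$ independent of $s$. This automorphism
does not extend to an automorphism of $G$.}

\medskip
The faulty step in \cite{GM} is the last one. An isomorphism does match up the
families of all rank one subgroups, but it need not carry the fundamental ones
simultaneously to fundamental ones.

We keep the plan of starting from maximal finite subgroups, which comes from
\cite{CM} and is credited in \cite{GM} to Caprace and a referee.
Propositions \ref{max} and \ref{char} correspond to
\cite[Propositions 3.4 and 4.1]{GM}, and Propositions \ref{torus} and \ref{rankone}
to \cite[Proposition 4.2]{GM}; all are proved here. The main simplification is the
recognition of the torus. In \cite{GM} the maximal finite subgroups are identified
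from tables of finite groups of Lie type, and an isomorphism theorem from \cite{CM}
is then applied. We instead take two centralisers and compare orders, for all types
and all $q$ at once. Also, the theory of $\theta$-stable apartments is replaced by a
remark on fixed-point-free involutions, and the lattice theorem of \cite{GMu} by a
count in a panel. The only group of Lie type whose abstract automorphisms we need is
$\mathrm{SL}_2(\F_q)$. Passing through the Weyl groups follows the pattern of
\cite[Chapter 8]{Caprace}. Part (iii), and only that part, uses a theorem on Coxeter
groups by Caprace and Przytycki \cite{CP}.

Section~\ref{basics} fixes notation and states the results we quote.
Section~\ref{finite} describes the maximal finite subgroups, Section~\ref{iso}
proves the Main Result, and Section~\ref{counter} constructs the Counterexample.

\section{Basics}\label{basics}

General references are \cite{AB}, \cite{Remy} and \cite{Tits}. Let $G$ be the split
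Kac-Moody group over $\Fq$ of an arbitrary root datum with character lattice
$\Lambda$, and let $p$ be the characteristic. We use the torus
$T=\mathrm{Hom}(\Lambda,\Fq^*)$, the Weyl group $W=N/T$ with Coxeter generators $S$,
the root groups $U_\alpha$, and the homomorphisms $\phi_s:\mathrm{SL}_2(\Fq)\to G$,
whose kernels are central. We assume that $G$, equivalently $W$, is infinite. Primes
denote the corresponding objects for $G'$.

\begin{defi}[Unitary form]
Let $\theta$ be the involution of $G$ that acts on $T$ by $h\mapsto h^{-q}$ and is
induced on each $\phi_s(\mathrm{SL}_2(\Fq))$ by the inverse conjugate transpose. The
\emph{unitary form} $K$ is its group of fixed points.
\end{defi}

Let $\mu\le\Fq^*$ be the subgroup of order $q+1$. Then
$T_K:=T\cap K=\mathrm{Hom}(\Lambda,\mu)$. Write $\SU$ for
$\SU(\Fq)\cong\mathrm{SL}_2(\F_q)$ and $D\cong\mu$ for its diagonal subgroup. From now
on $\phi_s$ is restricted to $\SU$, so that $\phi_s^{-1}(T_K)=D$. This map is
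$T_K$-equivariant, if $h\in T_K$ acts on $\SU$ by conjugation with
$\mathrm{diag}(\alpha_s(h),1)$. The elements
$\dot s:=\phi_s\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ show that
$N_K:=N\cap K$ satisfies $N_K/T_K=W$. Since $q+1\ge3$, every root $\alpha$ is
non-trivial on $\alpha^\vee(\mu)\le T_K$.

For a reflection $t\in W$ with root $\alpha$, the \emph{rank one subgroup} $K_t$ is
generated by the $p$-elements of $K\cap\langle T,U_\alpha,U_{-\alpha}\rangle$. Thus
$K_s=\phi_s(\SU)$ for $s\in S$, the group $N_K$ permutes the $K_t$ as $W$ permutes the
reflections, and $K_t\cap N$ has image $\langle t\rangle$ in $W$. An automorphism of
$\SU$ is \emph{diagonal-by-field} if it is an automorphism of $\Fq$, applied
entrywise, followed by conjugation with a diagonal unitary matrix.

\medskip
Let $(\Delta_+,\Delta_-,\delta_*)$ be the twin building of $G$, with fundamental twin
apartment $\Sigma$ and fundamental chamber $c_+\in\Delta_+$. Let $R_J$ be the
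$J$-residue of $c_+$. The involution $\theta$ exchanges the two halves and preserves
types and $\delta_*$. A spherical residue $R\subseteq\Delta_+$ is \emph{Phan} if it is
opposite $\theta R$. The \emph{$\theta$-codistance} $w(c):=\delta_*(c,\theta c)$ of a
chamber $c\in\Delta_+$ satisfies $w(c)^2=1$. The panel $R_{\{s\}}$ is the projective
line over $\Fq$. On it, $w(c)=s$ at the $q+1$ isotropic points, which $\SU$ permutes
transitively, and $w(c)=1$ elsewhere.

We quote the following facts.
\begin{description}
\item[(A)] Every finite subgroup of $G$ stabilises a spherical residue of $\Delta_+$
\cite{Davis}.

\item[(B)] For spherical $J$, the stabiliser $L_J$ of the pair $(R_J,\theta R_J)$ is the
group of $\Fq$-points of a split connected reductive group $\bL_J$, with maximal torus
$\bT$ and Weyl group $W_J$. On $L_J$, the map $\theta$ is induced by a Frobenius map
$F$ of $\bL_J$, the Chevalley involution composed with the $q$-Frobenius. The fixed
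group of $F^2$ is $L_J$. Hence $M_J:=\Stab_K(R_J)=\bL_J^F$ and $T_K=\bT^F$.

\item[(C)] Let $R_+$, $R_-$ be spherical residues of opposite signs, and fix a twin
apartment meeting both. The stabiliser of the pair in $G$ is $L\ltimes U$, where $L$ is
conjugate to some $L_I$ with $I$ spherical and $U$ is a finite $p$-group. If a twin root
$\alpha$ of the apartment has $R_-$ in its interior and $R_+$ on its boundary, then
$U_\alpha\le U$, and $U_\alpha$ acts trivially on $R_-$ and non-trivially on $R_+$
\cite[Section 3, Proposition 3.6]{CM}.

\item[(D)] Let $\bL$ be connected reductive with a Frobenius map $F$. Then
$y\mapsto yF(y)^{-1}$ is surjective (Lang's theorem), $\bL^F$ has trivial $p$-core
$O_p(\bL^F)$, and $p$ divides $|\bL^F|$ unless $\bL$ is a torus. An $F$-stable maximal
torus $\bS$ of $\bL_J$ has a type $w\in W_J$, and $|\bS^F|=|\det_\Lambda(1+qw)|$. If
$w=1$, then $\bS$ is $M_J$-conjugate to $\bT$ \cite[Chapters 1--3]{Carter}.

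\item[(E)] Let $\sigma$ be an automorphism of finite order prime to $p$ of a connected
reductive group $\bL$ over $\overline{\F}_p$. Then $(\bL^\sigma)^\circ$ is reductive.
If $\bL$ is semisimple and simply connected, then $\bL^\sigma$ is connected
\cite[Theorem 8.1 and Section 9]{SteinbergEnd}.
\end{description}

\begin{defi}[Twist-rigidity]
For $J\subseteq S$, let $J^\perp$ consist of the elements of $S\setminus J$ that
centralise $J$. The set $S$ is \emph{twist-rigid} if there is no irreducible spherical
$J$ for which $S\setminus(J\cup J^\perp)$ splits into non-empty sets $A$, $B$ with $ab$
of infinite order for all $a\in A$, $b\in B$. This clearly holds if $S$ is
\emph{two-spherical}, that is, if $st$ has finite order for all $s,t\in S$.
\end{defi}

\begin{description}
\item[(F)] Let $S_1$, $S_2$ be finite Coxeter generating sets of a group, with $S_1$
twist-rigid. Suppose that every subset of $S_1$ with at most two elements that generates
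a finite group is conjugate to a subset of $S_2$. Then $S_1$ and $S_2$ are conjugate
\cite[Theorem 1.1]{CP}.
\end{description}

\section{On maximal finite subgroups}\label{finite}

We begin with a standard property of Coxeter groups.

\begin{lemma}\label{cox}
If $J\subseteq S$ is maximal spherical, then $W_J$ is the only coset $wW_I$, with $I$
spherical, that is stable under left multiplication by $W_J$.
\end{lemma}
\begin{proof}
Let $u$ be the shortest and $v$ the longest element of such a coset. Each $s\in J$ is a
left descent of $v$ but not of $u$, and each left descent of $u$ is one of $v$. The left
descents of $v$ form a spherical set, which must therefore be $J$. So $u=1$, and then
$I=J$.
\end{proof}

\begin{lemma}\label{phan}
\begin{enumerate}
\item For spherical $J$, the group $K$ is transitive on the Phan residues of type $J$.
\item Every residue of $\Delta_+$ stabilised by $T_K$ meets $\Sigma$. The normaliser of
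$T_K$ in $K$ is $N_K$, and every finite subgroup of $K$ containing $T_K$ is
$N_K$-conjugate into some $M_J$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Given a Phan residue $R$, choose $g\in G$ mapping $(R_J,\theta R_J)$ to
$(R,\theta R)$. Then $x:=g^{-1}\theta(g)$ lies in $L_J$ and $\theta(x)=x^{-1}$. By
Lang's theorem $F(y)=x^{-1}y$ for some $y\in\bL_J$. Now $F^2(y)=y$, so $y\in L_J$. The
element $gy$ lies in $K$ and maps $R_J$ to $R$.

(ii) No root is trivial on $T_K$. So in a panel meeting $\Sigma$, the group $T_K$ fixes
only the two chambers of $\Sigma$. If $T_K$ stabilises $R$, it fixes every minimal
gallery from $c_+$ to $\mathrm{proj}_R(c_+)$, and such a gallery cannot leave $\Sigma$.
In particular, the normaliser of $T_K$ in $K$ stabilises $\Sigma\cap\Delta_+$, hence
also its image $\Sigma\cap\Delta_-$ under $\theta$. The last assertion follows from (A).
\end{proof}

\begin{prop}\label{max}
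The maximal finite subgroups of $K$ with trivial $p$-core are the conjugates of the
groups $M_J$ with $J$ maximal spherical.
\end{prop}
\begin{proof}
Let $J$ be maximal spherical. We have $O_p(M_J)=1$ by (D). A finite overgroup of $M_J$
in $K$ stabilises a spherical residue $R$, which meets $\Sigma$ by Lemma~\ref{phan}. As
$R\cap\Sigma$ is stable under $W_J$, Lemma~\ref{cox} gives $R=R_J$. So $M_J$ is maximal
finite.

Conversely, let $A\le K$ be maximal finite with $O_p(A)=1$. It stabilises a residue $R$
of maximal spherical type $J$, and hence also $\theta R$. The stabiliser $Q$ of
$(R,\theta R)$ in $G$ is finite and $\theta$-stable, and $A=Q\cap K$ by maximality. The
normal $p$-subgroup $O_p(Q)\cap K$ of $A$ is trivial, so $\theta$ has no non-trivial
fixed point in $O_p(Q)$. Thus every element of $O_p(Q)$ has the form $x^{-1}\theta(x)$,
and is inverted by $\theta$.

Suppose that $R$ is not Phan. Take a twin apartment meeting $R$ and $\theta R$, and
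identify its halves with $W$ via opposition, so that these residues become $W_J$ and
$wW_J\ne W_J$. By Lemma~\ref{cox}, some $s\in J$ does not stabilise $wW_J$, so its wall
cuts $R$ but not $\theta R$. By (C), some $u\in O_p(Q)$ acts trivially on $\theta R$ and
non-trivially on $R$. But then $u^{-1}=\theta(u)$ acts trivially on $R$, a
contradiction. Hence $R$ is Phan, and $A$ is conjugate to $M_J$ by Lemma~\ref{phan}.
\end{proof}

\section{Isomorphisms}\label{iso}

Fix an isomorphism $\phi:K\to K'$. The next result shows that $q$ and $r$ are powers of
the same prime. The description of orbits by $\theta$-codistance in its proof goes back
to \cite{GMu}; see also \cite{GHM}.

\begin{prop}\label{char}
The prime $p$ is the only prime whose arbitrarily high powers divide orders of finite
subgroups of $K$.
\end{prop}
\begin{proof}
The other primes are excluded by (A) and (C). For a reflection $t$, put
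$\Omega_t:=\{c\in\Delta_+\mid w(c)=t\}$. We show by induction on $\ell(t)$ that
$\Omega_t$ is a single $K$-orbit, whose stabilisers have order divisible by
$q^{\ell(t)-1}$. These stabilisers are finite by (C), and $W$ has infinitely many
reflections, so this suffices.

For $t\in S$, each chamber in $\Omega_t$ lies in a Phan $t$-panel, and the claim follows
from Lemma~\ref{phan}(i) and the description of $R_{\{t\}}$. Otherwise $t=sus$, where
$s\in S$ and $u$ is a reflection of length $\ell(t)-2$. Let $P$ be an $s$-panel meeting
$\Omega_t\cup\Omega_u$. The codistances between $P$ and $\theta P$ are the four elements
$u,su,us,t$, of which only $u$ and $t$ square to $1$. The longest one, $t$, is attained
by exactly one pair of chambers, which by symmetry has the form $(d,\theta d)$. So $P$
consists of one chamber $d\in\Omega_t$ and $q^2$ chambers in $\Omega_u$. As $K$ is
transitive on $\Omega_u$, it is transitive on these panels and hence on $\Omega_t$.
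Moreover $|\Stab_K(d)|=|\Stab_K(P)|=q^2|\Stab_K(c)|$ for $c\in P\cap\Omega_u$.
\end{proof}

The following lemma is our only tool for passing from finite to algebraic groups.

\begin{lemma}\label{conn}
Let $X$ be $\SU$ or a finite cyclic $p$-group.
\begin{enumerate}
\item If $Z$ is a finite central subgroup, of order prime to $p$, of a group $E$, then
every homomorphism $X\to E/Z$ lifts uniquely to $E$.
\item Let $H$ be a finite abelian subgroup, of order prime to $p$, of a connected
reductive group $\bL$ over $\overline{\F}_p$. Then $\bC:=C_{\bL}(H)^\circ$ is reductive.
If $H$ acts on $X$ through a cyclic quotient and $\rho:X\to\bL$ is an $H$-equivariant
homomorphism, then $\rho(X^H)\le\bC$. In particular, $\bC$ contains every $p$-element of
$C_{\bL}(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The group $X$ is generated by $p$-elements, and its Sylow subgroups for the other
primes are cyclic or generalised quaternion. So its abelianisation and its Schur
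multiplier are $p$-groups, whence $H^1(X,Z)=H^2(X,Z)=0$.

(ii) Choose generators $h_1,\dots,h_k$ of $H$, all but the last of which act trivially
on $X$. Put $\bC_0:=\bL$ and $\bC_i:=C_{\bC_{i-1}}(h_i)^\circ$. These groups are
normalised by $H$ and reductive by (E), and $\bC_k=\bC$. It suffices to show that
$\rho(X)\le\bC_{i-1}$ implies $\rho(X^{h_i})\le\bC_i$.

Being generated by $p$-elements, $\rho(X)$ lies in the derived group of $\bC_{i-1}$. The
action of $h_i$ lifts to the simply connected cover of this derived group. By (i), so
does $\rho$, and by uniqueness the lift of $\rho$ is $h_i$-equivariant. It thus maps
$X^{h_i}$ into the fixed group of $h_i$ on the cover. That group is connected by (E), so
its image lies in $\bC_i$.
\end{proof}

\begin{prop}\label{torus}
The group $\phi(T_K)$ is conjugate to $T'_{K'}$ in $K'$, and $q=r$.
\end{prop}
\begin{proof}
Let $J$ be maximal spherical. By Propositions \ref{max} and \ref{char} we may assume,
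after an inner automorphism, that $\phi(M_J)=M'_{J'}=(\bL')^{F'}$, where
$\bL':=\bL'_{J'}$. Put
\[ H:=\phi(T_K),\qquad Y:=\langle\phi_s(D)\mid s\in J\rangle\le T_K,\qquad
   \bC:=C_{\bL'}(H)^\circ,\qquad \bS:=C_{\bL'}(\bC). \]
The group $Y$ contains $\alpha^\vee(\mu)$ for each root $\alpha$ of $\bL_J$. So no root
is trivial on $Y$, and $C_{\bL_J}(Y)^\circ=\bT$. By Lemma~\ref{conn}(ii), no element of
order $p$ in $M_J$ centralises $Y$. Applying $\phi$ and (D), we obtain:
\begin{center}
\emph{every $F'$-stable connected reductive subgroup of $\bL'$ centralising $\phi(Y)$ is
a torus.}
\end{center}
In particular $\bC$ is a torus, so its centraliser $\bS$ is connected reductive.
Lemma~\ref{conn}(ii) for $\rho=\phi\circ\phi_s$, $s\in J$, gives $\phi(Y)\le\bC$. Hence
$\bS$ centralises $\phi(Y)$ and is a torus too. As the centraliser of a torus, it is a
maximal torus, and it contains $H$. If $w$ is its type, then
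\[ |T_K|=|H|\le|\bS^{F'}|=|\det\nolimits_{\Lambda'}(1+rw)|
   \le(r+1)^{\operatorname{rank}\Lambda'}=|T'_{K'}|. \]
The eigenvalues of $w$ are roots of unity, so the second inequality is strict unless
$w=1$. By symmetry $|T'_{K'}|\le|T_K|$. Therefore $H=\bS^{F'}$ and $w=1$, so $H$ is
conjugate to $T'_{K'}$. Comparing exponents gives $q+1=r+1$.
\end{proof}

Composing with an inner automorphism, we assume from now on that $\phi(T_K)=T'_{K'}$. By
Lemma~\ref{phan}(ii), $\phi$ then maps $N_K$ onto $N'_{K'}$ and induces an isomorphism
$f:W\to W'$.

\begin{prop}\label{rankone}
The map $f$ restricts to a bijection between the reflections of $W$ and those of $W'$,
and $\phi(K_t)=K'_{f(t)}$ for every reflection $t$.
\end{prop}
\begin{proof}
By symmetry and conjugation in $N_K$, it suffices to show for $s\in S$ that $\phi(K_s)$
is contained in some $K'_{t'}$. Indeed, then $f(s)=t'$, and the same statement for
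$\phi^{-1}$ gives equality.

Let $q>2$. By Lemma~\ref{phan}(ii) we may assume that the finite group
$\phi(K_s)T'_{K'}$ lies in some $M'_{J'}$. The group $H_0:=\phi(T_K\cap\ker\alpha_s)$
centralises $\phi(K_s)$, and $T'_{K'}/H_0$ is cyclic. By Lemma~\ref{conn}(ii),
$\phi(K_s)$ lies in the connected centraliser of $H_0$ in $\bL'_{J'}$. This is generated
by $\bT'$ and the root groups of those roots that are trivial on $H_0$. As $\phi(K_s)$
is generated by $p$-elements, it remains to see that there is at most one pair
$\pm\beta$ of such roots.

If $\beta\ne\pm\gamma$ are two of them, then $(\beta,\gamma):T'_{K'}\to\mu^2$ has cyclic
image. Evaluating on $\beta^\vee(\mu)\gamma^\vee(\mu)$ shows that this image contains
the column span modulo $q+1$ of the matrix
$\left(\begin{smallmatrix}2&a\\b&2\end{smallmatrix}\right)$ of Cartan integers. Since the
root system is finite, the elementary divisors of this matrix are $(2,2)$ or $(1,4-ab)$
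with $1\le ab\le3$. Both divisors lie between $1$ and $3<q+1$, so the span is not
cyclic, a contradiction.

Let $q=2$. Then $T_K$ is an elementary abelian $3$-group, and the elements of $T_K$
inverted by $s$ form the group $\phi_s(D)$ of order $3$. So the coset $\dot sT_K$
contains exactly three involutions, and they generate $K_s\cong\mathrm{Sym}_3$. The
involution $f(s)$ also inverts exactly three elements of $\mathrm{Hom}(\Lambda',\mu)$,
so its $(-1)$-eigenspace on $\Lambda'\otimes\mathbb{Q}$ is a line. As $f(s)$ is
conjugate into a finite Weyl group $W'_{J'}$, it is a reflection. Now $\phi(K_s)$ and
$K'_{f(s)}$ are generated by the involutions of the same coset of $T'_{K'}$.
\end{proof}

\begin{proof}[Proof of the Main Result]
Part (i) is contained in Proposition~\ref{torus}.

(ii) Let $C$ be a conjugacy class of reflections of $W$, and put $C':=f(C)$. We first
show that $|S\cap C|=|S'\cap C'|$; compare \cite{BMMN}. The product of two non-conjugate
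elements of $S'$ has even or infinite order. So killing $S'\setminus C'$ defines a
retraction $W'\to W'_{S'\cap C'}$, which kills the reflections outside $C'$ and maps
those in $C'$ to reflections. Applying it to $f(S)$ shows that $W'_{S'\cap C'}$ is
generated by at most $|S\cap C|$ reflections. The roots of a generating set of
reflections span the geometric representation, because their span contains every vector
$wv-v$. Thus $|S\cap C|\ge|S'\cap C'|$, and equality follows by symmetry.

We can therefore choose a bijection $\pi:S\to S'$ and elements $w_s\in W'$ with
$w_sf(s)w_s^{-1}=\pi(s)$. Let $\nu_s$ be conjugation by a representative of $w_s$ in
$N'_{K'}$. Then $\nu_s\circ\phi$ maps $T_K$ onto $T'_{K'}$, and $K_s$ onto $K'_{\pi(s)}$
by Proposition~\ref{rankone}. By Lemma~\ref{conn}(i) we have
$\nu_s\circ\phi\circ\phi_s=\phi'_{\pi(s)}\circ\gamma_s$ for an endomorphism $\gamma_s$
of $\SU$. Its image supplements the centre, so it contains all $p$-elements. Hence
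$\gamma_s$ is an automorphism, and it preserves $D$.

Every automorphism of $\SU\cong\mathrm{SL}_2(\F_q)$ is a field automorphism followed by
conjugation with a unitary matrix \cite[Theorem 30]{SteinbergLec}. For $\gamma_s$ this
matrix normalises $D$, so it is monomial. Conjugation with
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ acts on $\SU$ as the field
automorphism $x\mapsto x^q$, so the matrix may be taken diagonal.

(iii) If $f(S)$ is conjugate to $S'$, all the $w_s$ above can be taken equal. By (F), it
thus suffices to show that $f(J)$ is conjugate to a subset of $S'$ whenever
$J\subseteq S$ is maximal spherical. Every finite subgroup of a Coxeter group stabilises
a coset of a spherical special subgroup. So $W_J$ is maximal finite by Lemma~\ref{cox},
and after a conjugation $f(W_J)=W'_{J'}$ for some $J'$.

For distinct $s,t\in J$, the order $m_{st}$ of $f(s)f(t)$ is $2$, $3$, $4$ or $6$.
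Hence unit roots $e_s$, $e_t$ of the reflections $f(s)$, $f(t)$ satisfy
$(e_s,e_t)=\pm\cos(180^\circ/m_{st})$. The diagram of $J$ is a forest, so we can choose
the $e_s$ such that all these signs are negative. They then form a simple system of the
finite reflection group $W'_{J'}$. Simple systems are conjugate, so $f(J)$ is conjugate
to $J'$.
\end{proof}

\section{A counterexample}\label{counter}

We decompose $K$ as an amalgam and conjugate one factor. This is a classical source of
non-standard automorphisms; compare the diagram twists of \cite{BMMN} and, for Drinfeld
modular groups, \cite{MS}.

\begin{proof}[Proof of the Counterexample]
Here $W$ is the free product of three groups $\langle s_i\rangle$ of order two. Write
$K_i:=K_{s_i}$ and $P_i:=R_{\{s_i\}}$. The incidence graph of chambers and panels of
$\Delta_+$ is a tree, since a cycle would give a closed gallery of reduced type. Call a
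chamber $c$ \emph{marked} if $w(c)$ is conjugate to $s_3$, and a panel \emph{marked} if
it contains a marked chamber. The group $K$ preserves the marking.

An edge with exactly one marked end consists of an unmarked chamber $c$ and a panel,
say of type $s$, that also contains a marked chamber $d$. Then
$w(c)\in\langle s\rangle w(d)\langle s\rangle$ is not conjugate to $w(d)$, so it equals
$sw(d)$ or $w(d)s$. Since $w(c)^2=w(d)^2=1$, the elements $s$ and $w(d)$ commute. In the
free product $W$ this forces $w(d)=s=s_3$ and $w(c)=1$. Conversely, the $s_3$-panel of a
Phan chamber is marked. By Lemma~\ref{phan}(i), the edges with exactly one marked end
thus form the $K$-orbit of $(c_+,P_3)$, whose stabiliser is $T_K$.

Contract all other edges. We obtain a tree on which $K$ has one orbit of edges and two
orbits of vertices. By \cite[I.4.1, Theorem 6]{Serre},
\[ K=A*_{T_K}B,\qquad\text{where } K_1,K_2\le A\text{ and } K_3\le B. \]
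As $T_K$ is finite, $n:=(\dot s_1\dot s_2)^m\in A$ centralises $T_K$ for some $m\ge1$.
So there is an endomorphism $\psi$ of $K$ that is the identity on $A$ and conjugation
by $n$ on $B$. It is an automorphism, whose inverse is defined in the same way using
$n^{-1}$.

The group $K_i$ fixes no chamber of $P_i$. Its fixed set in the incidence tree is
connected, so $P_i$ is the only panel of $\Delta_+$ that it stabilises. The only panels
stabilised by $\psi(K_1)$, $\psi(K_2)$, $\psi(K_3)$ are therefore $P_1$, $P_2$, $nP_3$,
respectively. These have no common chamber, because $P_1\cap P_2=\{c_+\}$ and
$(s_1s_2)^m\notin\langle s_3\rangle$.

If (ii) held for $\psi$ with a single inner automorphism, say conjugation by $g$, then
the three groups $\psi(K_i)$ would stabilise panels through $g^{-1}c_+$. This is
impossible. Finally, every automorphism of $G$ maps Borel subgroups to Borel subgroups
\cite[Corollary 2]{CM}, and hence panel stabilisers to panel stabilisers. If $\psi$
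extended to $G$, the groups $\psi(K_i)$ would again stabilise panels through a common
chamber. Applying $\theta$ if necessary, we could take this chamber in $\Delta_+$,
which gives the same contradiction.
\end{proof}

\end{document}
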